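\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[text={6in,8.5in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oin}{\Omega_{\mathrm{in}}}
\newcommand{\Oout}{\Omega_{\mathrm{out}}}
\newcommand{\muin}{\mu_{\mathrm{in}}}
\newcommand{\muout}{\mu_{\mathrm{out}}}
\newcommand{\Pin}{\Psi^{\mathrm{in}}}
\newcommand{\Pout}{\Psi^{\mathrm{out}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
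\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Light rays and causal diamonds]{Light rays, causal diamonds and inverse problems for non-linear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feizmohammadi, Lassas and Oksanen showed that the source-to-solution map of a semi-linear or quasi-linear wave equation on a globally hyperbolic manifold of dimension $1+n\ge 3$ determines the conformal structure of a causal diamond, even when the sources and receivers are separated. We give a short proof of their theorem. In the first half we pair a Gaussian beam with its complex conjugate and show that the data decide whether a given light ray meets a given diamond. In the second half we build the conformal diffeomorphism from this information, using the order of the points on a ray and the implicit function theorem. No analysis of cut points or conjugate points is needed. For the non-linearity $u^m$ we also recover the conformal factor when $(n-1)(m-1)\ne4$. An example shows that this condition is sharp, so that $(n,m)=(2,5)$ must be added to the exception $(3,3)$ in the original statement.
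\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, globally hyperbolic Lorentzian manifold with signature $(-,+,\dots,+)$ and dimension $1+n\ge3$. The causal and chronological relations are denoted by $\le$ and $\ll$, and the associated futures and pasts by $J^\pm$ and $I^\pm$. We write $p<q$ if $p\le q$ and $p\ne q$, and we call
\[
I(p,q)=I^+(p)\cap I^-(q)
\]
a \emph{diamond}. By \cite{BS} we may write $M=\R\times M_0$ in such a way that the first coordinate $t$ has time-like gradient and its level sets are Cauchy hypersurfaces.

In the remote sensing problem, waves are sent from one region and observed in another, and one asks for the metric in between. Feizmohammadi, Lassas and Oksanen \cite{FLO} solved it for two non-linear model equations. They encode the interaction of three beams in a three-to-one scattering relation, extract the earliest light observation sets from this relation by a detailed study of cut points, and then apply the reconstruction theorem of \cite{KLU}.

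We replace these steps by one question: does a given light ray meet a given diamond? The only results that we take from the literature are basic causality theory, the well-posedness of the equations, and the existence of Gaussian beams.

\subsection{The semi-linear and quasi-linear models}

Write $\Box=\Box_g=-\Div_g\nabla^g$. The semi-linear model is
\begin{equation}\label{semi}
\Box_g u+u^m=f\ \text{ for $t<T$},\qquad u=0\ \text{ for $t<-T$},
\end{equation}
where $m\ge3$ is an integer. For the quasi-linear model, let $G(x,z)$ be a symmetric tensor that depends smoothly on $x\in M$ and $z\in\R$ and satisfies
\[
G(x,z)=g(x)+z^2h(x)+O(z^3),\qquad h(\xi,\xi)\ne0\ \text{ for all null vectors $\xi\ne0$}.
\]
With $G_u(x)=G(x,u(x))$, the equation is
\begin{equation}\label{quasi}
\Box_{G_u}u=f\ \text{ for $t<T$},\qquad u=0\ \text{ for $t<-T$}.
\end{equation}
In both models the source $f$ is real and small.

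\subsection{Source-to-solution maps}

A \emph{tube} is an open set given as a diffeomorphic image of $(a,b)\times B$, with $B\subset\R^n$ an open ball, such that the \emph{fibres}, that is, the images of the intervals $(a,b)\times\{z\}$, are future pointing time-like paths.

Let $\muin$ and $\muout$ be future pointing time-like paths, running from $p^-$ to $p^+$ and from $q^-$ to $q^+$ respectively. Let $\Oin$ and $\Oout$ be tubes whose central fibres contain these paths. We assume that
\begin{equation}\label{geom}
p^+\notin I^-(q^+),\qquad\text{and no fibre of $\Oout$ is contained in $J^+(p^-)$}.
\end{equation}
The Fermi neighborhoods used in \cite{FLO} are tubes, and \eqref{geom} follows from conditions (1.5) and (1.11) there. The two tubes may be disjoint or may intersect.

Let $T$ be so large that $\Oin\subset\{|t|<T\}$ and $\Oout\subset\{t<T\}$. For small $f$ supported in $\Oin$, denote by $\mathscr Lf$ and $\mathscr Nf$ the restrictions to $\Oout$ of the solutions of \eqref{semi} and \eqref{quasi}. The region to be recovered is
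\[
\D=I(p^-,q^+).
\]

\subsection{Main results}

Let $(\tilde M,\tilde g)$ be a second manifold with all of the above structure, whose objects are marked with a tilde. Suppose that
\[
\Pin:\Oin\to\tilde\Omega_{\mathrm{in}},\qquad \Pout:\Oout\to\tilde\Omega_{\mathrm{out}}
\]
are isometries that preserve the time orientation and satisfy $\Pin(p^-)=\tilde p^-$ and $\Pout(q^+)=\tilde q^+$. We use them to regard $\Oin$ and $\Oout$ as subsets of both manifolds. Points called $x$ or $p$ are always transferred by $\Pin$, and points called $q$ by $\Pout$.

\begin{theorem}\label{main}
In the above setting, assume that one of the following holds for all real $f\in C_c^\infty(\Oin)$:
\begin{itemize}
\item[(i)] $\mathscr L(\eps f)=\tilde{\mathscr L}(\eps f)$ for small $\eps$, with the same $m$ on both manifolds;
\item[(ii)] $\mathscr N(\eps f)=\tilde{\mathscr N}(\eps f)$ for small $\eps$.
\end{itemize}
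Then there are a smooth diffeomorphism $\Psi:\D\to\tilde\D$ and a smooth function $c>0$ such that
\begin{equation}\label{concl}
\Psi^*\tilde g=c\,g,\qquad \Psi=\Pin\text{ on }\Oin\cap\D,\qquad \Psi=\Pout\text{ on }\Oout\cap\D.
\end{equation}
If {\rm(i)} holds and $(n-1)(m-1)\ne4$, then $c\equiv1$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{FLO}, where we refer throughout to the arXiv version of June 2020. That the isometries respect the time orientation and the tips of $\D$ is tacit there. Such a condition is needed, since shortening $\tilde\mu_{\mathrm{out}}$ changes $\tilde\D$ but not the data.

There is one real difference. In \cite{FLO} the conclusion $c\equiv1$ is asserted for all $(n,m)\ne(3,3)$. The equation $(n-1)(m-1)=4$ has the second solution $(n,m)=(2,5)$, for which the exponent of $c$ computed in \cite[Section 8]{FLO} also vanishes. In this case the assertion $c\equiv 1$ is false, by Proposition \ref{example} below. All the rest of the original statement is proved here.
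\end{remark}

\subsection{Recovery of geometry from rays and diamonds}

The proof has an analytical part and a geometrical part, which are linked by the following notion.

A \emph{ray} is a future pointing, future inextendible null geodesic $\gamma:[0,b)\to M$ with $\gamma(0)\in\Oin$. Its \emph{partner} $\tilde\gamma$ is the ray in $\tilde M$ with the same initial data. We do not distinguish a path from its image. A tube $U\subset\Oin$ is \emph{admissible} if $p^-\in U$ and no fibre of $U$ is contained in $J^-(q^+)$ or in $\tilde J^-(q^+)$.

\begin{definition}\label{defR}
The rays of $M$ and $\tilde M$ \emph{meet the same diamonds} if, for some admissible tube $U$, the following statement holds, and holds also with the two manifolds exchanged.
\begin{itemize}
\item[(R)] Let $p\in U$ and $q\in\Oout$. If a ray $\gamma$ meets $\D\cap I(p,q)$, then $\tilde\gamma$ meets $\tilde I(p,q)$.
\end{itemize}
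\end{definition}

\begin{theorem}\label{geometric}
If the rays of $M$ and $\tilde M$ meet the same diamonds, then there is a smooth diffeomorphism $\Psi:\D\to\tilde\D$ satisfying \eqref{concl} with a smooth $c>0$.
\end{theorem}

To see why the data should give (R), consider \eqref{semi} with $m=3$. Linearization yields the integrals $\int|w|^2uv\,dV$, where $w$ and $u$ are linear waves sent from $\Oin$ and $v$ is a linear wave sent backwards from $\Oout$. When $w$ is a Gaussian beam, $|w|^2$ concentrates on a ray $\gamma$, and we obtain a weighted integral of $uv$ along $\gamma$. If $u$ is sent from the future of $p$ and $v$ from the past of $q$, this integral vanishes unless $\gamma$ meets $I(p,q)$. The argument applies along the whole ray, before and after its cut point.

\subsection{Previous literature}

The use of non-linear interaction to recover a Lorentzian metric, and the method of multiple-fold linearization, are due to Kurylev, Lassas and Uhlmann \cite{KLU}. They work with four waves in dimension $1+3$ and recover the earliest light observation sets by layer stripping. The conformal factor was obtained from principal symbols in \cite{LUW,UW}. The paper \cite{FLO} treats all dimensions and separated observations. Its three-to-one scattering relation is the route taken in the later works \cite{NOT,HSUZ,UYZ}. We bypass that relation, and we do not reprove the abstract result \cite[Theorem 1.3]{FLO} about it.

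Several of our ingredients are borrowed. Concentration of the squared modulus of a beam on a geodesic is used for the Calder\'on problem in \cite{DKLS}. For non-linear waves, Lassas, Liimatainen, Potenciano-Machado and Tyni \cite{LLPT} use the product $|v_1|^2|v_2|^2$ of two beams to recover the coefficient of $u^m$, $m\ge4$, when the metric is known. The sources in Lemma \ref{source} are those of \cite{FO,FLO}, and the conformal factor is read off from amplitudes as in \cite{UW,FLO}. Lemma \ref{inj}, and the recovery of a conformal class from an open piece of the null cone, follow ideas of \cite{KLU}. Deducing smoothness of a map from its action on null geodesics goes back to \cite{HKM}.

To our knowledge, the new points are the reduction to (R), the interval argument in Lemma \ref{match} that takes the place of the cut point analysis, and the counterexample for $(n,m)=(2,5)$.

\subsection{Outline of the paper}

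Section \ref{sec:prelim} contains two causality lemmas and the linearization, and Section \ref{sec:beams} recalls Gaussian beams. In Section \ref{sec:reduction} we derive (R) from the data. Theorem \ref{geometric} is proved in Section \ref{sec:geometry}. Section \ref{sec:final} completes the proof of Theorem \ref{main} and gives the counterexample.

\section{Preliminaries}\label{sec:prelim}

\subsection{Causality}

We use the following facts about globally hyperbolic manifolds, see \cite[Chapter 14 and Proposition 10.46]{ON}. The relation $\le$ is closed and $\ll$ is open. The set $J^\pm(y)$ is the closure of $I^\pm(y)$, and $I^\pm(y)$ is the interior of $J^\pm(y)$. If $A$ and $A'$ are compact, then so is $J^+(A)\cap J^-(A')$. An inextendible null geodesic is a graph over the whole $t$-axis, and hence a closed embedded curve.

Finally, the end points of a causal path are chronologically related unless the path is a null pregeodesic. In particular, every point of $\partial I^\pm(y)$ other than $y$ is joined to $y$ by a null geodesic. Another special case is the short cut argument:

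\begin{lemma}\label{shortcut}
Let $z<z'$ lie on an inextendible null geodesic $\Gamma$, and let $z''\notin\Gamma$. If $z'\le z''$ then $z\ll z''$. If $z''\le z$ then $z''\ll z'$.
\end{lemma}

The next lemma supplies all the null geodesics that we need.

\begin{lemma}\label{horizon}
Let $y\in\D$ and let $\Gamma$ be an inextendible null geodesic.
\begin{itemize}
\item[(a)] If $q_1\in\Oout\cap I^+(y)$, there is a future pointing time-like path in $\Oout$ from some $q\in\partial I^+(y)\setminus\Gamma$ to $q_1$.
\item[(b)] If $U$ is admissible and $p_1\in U\cap I^-(y)$, there is a future pointing time-like path in $U$ from $p_1$ to some $p\in\partial I^-(y)\setminus\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
The points of $I^+(y)$ from which $q_1$ can be reached by a future pointing time-like path in $\Oout$ form a non-empty open set. As $n\ge2$, the fibres that meet $\Gamma$ correspond to a set of measure zero in the ball $B$. Hence this open set contains a point $q'$ whose fibre avoids $\Gamma$. By \eqref{geom} the fibre has a point outside $J^+(y)$, necessarily earlier than $q'$. It therefore crosses $\partial I^+(y)$ before $q'$, which proves (a). Part (b) is the same with time reversed.
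\end{proof}

We may always take $q_1=q^+$ and $p_1=p^-$, and then $p,q\in\D$. Taking $\Gamma$ through $y$ ensures that $p,q\ne y$. In particular, \emph{every point of $\D$ lies on a ray and is not its initial point}.

\subsection{Forward problem}

For $f\in C_c^\infty(M)$, the equation $\Box u=f$ has a unique smooth solution supported in $J^+(\supp f)$ and a unique one supported in $J^-(\supp f)$. These are the \emph{retarded} and \emph{advanced} solutions. The energy estimates say that if $u$ is supported in $J^+(A)$, with $A$ a fixed compact set, then each $C^k$ norm of $u$ on a compact set $A'$ is bounded by some $C^{k'}$ norm of $\Box u$ on $J^+(A)\cap J^-(A')$. See \cite[Chapter 3]{BGP}.

For real $f\in C_c^\infty(\Oin)$ and small $\eps$, each of \eqref{semi} and \eqref{quasi} with the source $\eps f$ has a unique small solution $u_\eps$. It is supported in $J^+(\supp f)$, and it is $O(\eps)$ in every $C^k$ norm on compact subsets of $\{t<T\}$. This is the standard small data theory, see \cite[Section 6.4]{Ho} and \cite[Chapter 9]{Ri}.

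\subsection{Linearization}

We treat the two models together. In the semi-linear case put $K=1$ and $b=0$. In the quasi-linear case put
\[
m=3,\qquad b=-\tfrac12\Tr_gh,\qquad Kv=\tfrac13\Div(S\,dv),
\]
where $S$ is the tensor $h+bg$ with its indices raised. The operator $K$ is formally symmetric, and its order $\ell$ is $0$ or $2$.

\begin{lemma}\label{lin}
Assume {\rm(i)} or {\rm(ii)}. Let $f_1,f_2\in C_c^\infty(\Oin)$ and $f_0\in C_c^\infty(\Oout)$ be complex valued. Let $w$ and $u$ be the retarded solutions with sources $f_1$ and $f_2$, and let $v$ be the advanced solution with source $f_0$. Then $u=\tilde u$ on $\Oout$, and
\begin{equation}\label{defI}
\cI=\int_M|w|^2u^{m-2}Kv\,dV+\frac13\int_Mb\,\big(|w|^2f_2+2u\re(\bar wf_1)\big)v\,dV
\end{equation}
is equal to the corresponding quantity $\tilde\cI$ on $\tilde M$.
\end{lemma}

\begin{proof}
First let $f$ be real, and let $u$ denote its retarded solution. In the quasi-linear case, the ratio $\omega=|\det G|^{1/2}/|\det g|^{1/2}$ satisfies
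\[
\omega=1-bz^2+O(z^3),\qquad \omega G^{-1}=g^{-1}-z^2S+O(z^3),
\]
and the equation reads $-\Div(\omega G^{-1}du_\eps)=\eps\omega f$ with $z=u_\eps$. Thus in both models
\[
\Box u_\eps=\eps f-K(u_\eps^m)-\eps\,b\,u_\eps^2f+O(\eps^{m+1}).
\]
The energy estimates give $u_\eps=\eps u+O(\eps^m)$, so $u=\tilde u$ on $\Oout$. Substituting back and integrating by parts,
\[
\int f_0u_\eps\,dV=\int v\,\Box u_\eps\,dV=\eps\int vf\,dV-\eps^m\int\big(u^mKv+b\,u^2fv\big)\,dV+O(\eps^{m+1}).
\]
Hence the coefficient of $\eps^m$ is the same on both manifolds. It is a polynomial in $f$, so the equality persists for complex $f$. Take $f=f_2+z_1f_1+z_2\bar f_1$. The coefficient of $z_1z_2$ in the last integral is then $m(m-1)\cI$.
\end{proof}

Note that the integrands in \eqref{defI} are supported in the compact set $\supp u\cap\supp v$.

\section{Gaussian beams}\label{sec:beams}

A family of functions indexed by $\lambda\ge1$ is \emph{negligible} in an open set if it is $O(\lambda^{-N})$, for every $N$, in every $C^k$ norm on compact subsets.

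Let $\Gamma$ be an inextendible null geodesic. Choose coordinates $(s,z)\in\R\times\R^n$ near it in which $\Gamma(s)=(s,0)$. The following is the classical construction, see \cite{Ra}, \cite[Section 2.4]{KKL} and, for the Lorentzian setting, \cite[Section 4]{FO}. It is carried out there to any finite order, and Borel's lemma gives the form below.

\begin{proposition}\label{beam}
There are smooth complex functions $\phi,a_0,a_1,\dots$ near $\Gamma$ with the following properties.
\begin{itemize}
\item[(a)] On $\Gamma$ we have $\phi=0$, $\nabla\phi=\dot\Gamma$ and $a_0\ne0$. Moreover $\im\phi\ge C|z|^2$ with $C>0$, locally uniformly in $s$.
\item[(b)] The following functions vanish to infinite order on $\Gamma$:
\[
\langle d\phi,d\phi\rangle,\qquad \Div(a_0^2\nabla\phi),\qquad 2\langle d\phi,da_j\rangle-(\Box\phi)a_j+i\Box a_{j-1}\quad(j\ge1).
\]
\end{itemize}
Solved in this order, the conditions {\rm(b)} are ordinary differential equations along $\Gamma$ for the Taylor coefficients in $z$. A solution given along an arc of $\Gamma$ and satisfying {\rm(a)} extends along all of $\Gamma$, with uniquely determined Taylor coefficients.
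\end{proposition}

A \emph{beam} is a family $\cU_\lambda=e^{i\lambda\phi}A_\lambda$ with $A_\lambda\sim\sum_j\lambda^{-j}a_j$. We call $\phi$ its phase and $a_0$ its leading amplitude. By (a) and (b), $\Box\,\cU_\lambda$ is negligible near $\Gamma$, and $\cU_\lambda$ is negligible off $\Gamma$.

\begin{lemma}\label{source}
Let $\gamma$ be a ray and let $B\subset\Oin$ be a neighborhood of $\gamma(0)$. There are sources $f_\lambda\in C_c^\infty(B)$ whose retarded solutions $u_\lambda$ are negligible off $\gamma$ and equal $\chi\,\cU_\lambda$ up to a negligible error. Here $\cU_\lambda$ is a beam along $\gamma$, and $\chi$ is a cut-off equal to $1$ near $\gamma\setminus B$. The same holds on $\tilde M$ for the same sources, with a beam along $\tilde\gamma$ that coincides with $\cU_\lambda$ near $\gamma(0)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the inextendible extension of $\gamma$. Choose $\delta>0$ so that the arc $\gamma([0,\delta])$ lies in $B$; it is then also an arc of $\tilde\gamma$. Let $\cU_\lambda$ be a beam along $\Gamma$. Let $\chi$ be a real cut-off, supported in the domain of the beam and in the future of some point, with $\chi=0$ near $\Gamma(s)$ for $s\le0$ and $\chi=1$ near $\Gamma(s)$ for $s\ge\delta$. By Proposition \ref{beam} we can choose $\tilde\cU_\lambda$ and $\tilde\chi$ in the same way on $\tilde M$, so that they agree with $\cU_\lambda$ and $\chi$ in a neighborhood $B'\subset B$ of the arc.

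Take $\theta\in C_c^\infty(B')$ equal to $1$ near the arc, and put
\[
f_\lambda=\theta\,\Box_g(\chi\,\cU_\lambda)=\theta\,\Box_{\tilde g}(\tilde\chi\,\tilde\cU_\lambda).
\]
Since $\Box(\chi\,\cU_\lambda)$ is negligible off the arc, it differs from $f_\lambda$ by a negligible error. By the energy estimates, $u_\lambda-\chi\,\cU_\lambda$ is negligible. The same argument applies on $\tilde M$.
\end{proof}

Reversing time gives the analogous statement for advanced solutions and past pointing null geodesics that start in $\Oout$.

Let $Q_s(z)$ be the quadratic part of $\im\phi(s,z)$. The substitution $z\mapsto z/\sqrt\lambda$ and dominated convergence give, for $W\in C_c^\infty(M)$,
\begin{equation}\label{conc}
\lim_{\lambda\to\infty}\lambda^{n/2}\int_M|u_\lambda|^2\,W\,dV=\int_{s\ge 0} W(\gamma(s))\,\varrho(s)\,ds,
\end{equation}
where the weight
\begin{equation}\label{weight}
\varrho(s)=\big(\chi^2|a_0|^2|\det g|^{1/2}\big)(s,0)\int_{\R^n}e^{-2Q_s(z)}\,dz
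\end{equation}
is smooth, and is positive when $\gamma(s)\notin B$.

\section{Reduction from the source-to-solution map to rays and diamonds}\label{sec:reduction}

Throughout this section we assume (i) or (ii).

\begin{theorem}\label{analytic}
The rays of $M$ and $\tilde M$ meet the same diamonds.
\end{theorem}

\subsection{An admissible tube}

We claim that $p^+\notin\tilde I^-(q^+)$. If $\Pin$ takes $\muin$ to $\tilde\mu_{\mathrm{in}}$, this is part of \eqref{geom}. In general, suppose that it fails. Then $p^+\in\tilde\D$, and Lemma \ref{horizon}(a) gives a ray in $\tilde M$ from $p^+$ through another point $q$, from which $q^+$ is reached by a future pointing time-like path in $\Oout$. By Lemma \ref{source}, there are sources supported arbitrarily close to $p^+$ with $\tilde u(q)\ne0$. Then $u(q)\neq0$ by Lemma \ref{lin}. Hence $p^+\le q\ll q^+$ in $M$, contrary to \eqref{geom}.

It follows that the points after $p^+$ on the central fibre of $\Oin$ lie outside the closed sets $J^-(q^+)$ and $\tilde J^-(q^+)$. So the fibres sufficiently close to the central one form an admissible tube $U$, which we now fix.

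\subsection{A two-scale limit}\label{sec:twoscale}

Let $\gamma$ be a ray with initial point $x$ and inextendible extension $\Gamma$, and let $y=\gamma(s_0)$ with $s_0>0$. Suppose that
\[
p\in\big(\Oin\cap\partial I^-(y)\big)\setminus\Gamma,\qquad q\in\big(\Oout\cap\partial I^+(y)\big)\setminus\Gamma.
\]
By Lemma \ref{shortcut}, no point of $\Gamma$ before $y$ is in $J^+(p)$, and no point after $y$ is in $J^-(q)$.

Let $\alpha$ be a ray from $p$ through $y$, and let $\beta$ be a past pointing null geodesic from $q$ through $y$. Then
\begin{equation}\label{onepoint}
\gamma\cap\alpha\cap\beta=\{y\},\qquad x\notin J^+(p).
\end{equation}
Since $p,q\notin\Gamma$, neither $\alpha$ nor $\beta$ is tangent to $\gamma$ at $y$. Thus $\langle\dot\alpha,\dot\gamma\rangle<0<\langle\dot\beta,\dot\gamma\rangle$ there, and after rescaling the parameter of $\beta$ we have
\begin{equation}\label{resonance}
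(m-2)\langle\dot\alpha,\dot\gamma\rangle+\langle\dot\beta,\dot\gamma\rangle=0\quad\text{at $y$}.
\end{equation}

Choose relatively compact neighborhoods $B_x,B_p\subset\Oin$ and $B_q\subset\Oout$ of $x$, $p$ and $q$ that do not contain $y$ and satisfy
\begin{equation}\label{nbhd}
B_p\cap\Gamma=\emptyset,\qquad B_x\cap J^+(B_p)=\emptyset.
\end{equation}
Any sufficiently small neighborhoods will do. Lemma \ref{source} gives sources $f_{1,\lambda}$, $f_{2,\tau}$ and $f_{0,\tau}$, supported in $B_x$, $B_p$ and $B_q$, that generate waves $w_\lambda$, $u_\tau$ and $v_\tau$ along $\gamma$, $\alpha$ and $\beta$. The two large parameters $\lambda$ and $\tau$ are independent. Let $\cI_{\lambda,\tau}$ be the resulting value of \eqref{defI}.

\begin{lemma}\label{limit}
The limit $L=\lim_{\tau\to\infty}\tau^{\frac12-\ell}\lim_{\lambda\to\infty}\lambda^{\frac n2}\,\cI_{\lambda,\tau}$ exists and is not zero.
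\end{lemma}

\begin{proof}
Fix $\tau$. By \eqref{nbhd}, $|w_\lambda|^2f_{2,\tau}$ is negligible in $\lambda$ and $u_\tau f_{1,\lambda}=0$. So the second integral in \eqref{defI} does not contribute, and \eqref{conc} gives
\begin{equation}\label{rayint}
\lim_{\lambda\to\infty}\lambda^{n/2}\,\cI_{\lambda,\tau}=\int\big(u_\tau^{m-2}Kv_\tau\big)(\gamma(s))\,\varrho(s)\,ds.
\end{equation}
The integrand is supported in a compact interval independent of $\tau$, and by \eqref{onepoint} it is negligible in $\tau$ off $s_0$.

Let $\phi_\alpha,\phi_\beta$ and $a_\alpha,a_\beta$ be the phases and leading amplitudes of $u_\tau,v_\tau$. Near $s_0$ the integrand is, up to a negligible error,
\[
\tau^\ell e^{i\tau\Phi(s)}\big(A(s)+O(\tau^{-1})\big),\qquad \Phi=\big((m-2)\phi_\alpha+\phi_\beta\big)\circ\gamma,
\]
where $A$ is smooth and $A(s_0)=\kappa\,\varrho(s_0)\,a_\alpha(y)^{m-2}a_\beta(y)$. Here $\kappa=1$ in the semi-linear case, and
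\[
\kappa=-\tfrac13S(d\phi_\beta,d\phi_\beta)|_y=-\tfrac13h(\dot\beta,\dot\beta)|_y\ne0
\]
in the quasi-linear case.

By Proposition \ref{beam}(a) and \eqref{resonance}, $\Phi(s_0)=\Phi'(s_0)=0$. Also $\im\Phi(s)\ge C(s-s_0)^2$ near $s_0$, because $\gamma$ is not tangent to $\alpha$. Substituting $s=s_0+\sigma/\sqrt\tau$ and using dominated convergence, we obtain
\begin{equation}\label{L}
L=\kappa\,\varrho(s_0)\,a_\alpha(y)^{m-2}a_\beta(y)\int_\R e^{i\Phi''(s_0)\sigma^2/2}\,d\sigma\ne0.\qedhere
\end{equation}
\end{proof}

\subsection{Proof of Theorem \ref{analytic}}

Let $p_1\in U$ and $q_1\in\Oout$, and suppose that a ray $\gamma$ meets $\D\cap I(p_1,q_1)$ at $y$. This set is open, so we may assume that $y\ne\gamma(0)$. Lemma \ref{horizon} gives points $p$ and $q$ as in Section \ref{sec:twoscale}, together with time-like paths from $p_1$ to $p$ in $\Oin$ and from $q$ to $q_1$ in $\Oout$. These paths exist in $\tilde M$ as well. We may therefore take $B_p\subset\tilde I^+(p_1)$ and $B_q\subset\tilde I^-(q_1)$.

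For each $\tau$, the set $\supp\tilde u_\tau\cap\supp\tilde v_\tau$ is now a compact subset of $\tilde I(p_1,q_1)$. If $\tilde\gamma$ missed this diamond, then $\tilde w_\lambda$ and $f_{1,\lambda}=\Box_{\tilde g}\tilde w_\lambda$ would be negligible in it. We would get $\tilde\cI_{\lambda,\tau}=O(\lambda^{-\infty})$ for every $\tau$, which contradicts Lemmas \ref{lin} and \ref{limit}. This proves (R). The same argument applies with the manifolds exchanged.\qed

\section{Recovery of the conformal structure and proof of Theorem \ref{geometric}}\label{sec:geometry}

Let $U$ be as in Definition \ref{defR}. For $y\in M$ put
\[
\cP(y)=U\cap I^-(y),\qquad \cF(y)=\Oout\cap I^+(y),
\]
and define $\tilde\cP$ and $\tilde\cF$ on $\tilde M$ in the same way. Observe that $y\in\D$ if and only if $p^-\in\cP(y)$ and $q^+\in\cF(y)$.

\subsection{Construction of the map}

\begin{lemma}\label{inj}
Each of $\cP$ and $\cF$ is injective on $\D$.
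\end{lemma}

\begin{proof}
Let $y,y'\in\D$ satisfy $\cF(y)=\cF(y')$. Taking boundaries in $\Oout$ gives
\[
E:=\Oout\cap\partial I^+(y)=\Oout\cap\partial I^+(y').
\]
By Lemma \ref{horizon} there is $q\in E\setminus\{y\}$. Let $\Gamma$ be an inextendible null geodesic through $y$ and $q$. A point $q'\in\Gamma$ slightly before $q$ also lies in $E$. Thus $y'\le q'<q$ and $q\notin I^+(y')$, and Lemma \ref{shortcut} forces $y'\in\Gamma$.

By Lemma \ref{horizon} again, there is $q''\in E\setminus\Gamma$. If $y\ne y'$, Lemma \ref{shortcut} puts $q''$ in the chronological future of the earlier of the two points, which is impossible. The proof for $\cP$ is the same with time reversed.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{match}
Let $\gamma$ be a ray and $y\in\gamma\cap\D$. There is $\tilde y\in\tilde\gamma\cap\tilde\D$ such that
\begin{equation}\label{same}
\tilde\cP(\tilde y)=\cP(y),\qquad\tilde\cF(\tilde y)=\cF(y).
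\end{equation}
\end{lemma}

\begin{proof}
For $p\in\cP(y)$ and $q\in\cF(y)$ let
\[
r_p=\min\{r\ge0:\tilde\gamma(r)\in\tilde J^+(p)\},\qquad r^q=\max\{r\ge0:\tilde\gamma(r)\in\tilde J^-(q)\}.
\]
By (R) these sets are non-empty, and $r_p\le r^q$ for every such pair. Hence $r=\sup_pr_p$ satisfies $r_p\le r\le r^q$ for all $p$ and $q$. For $\tilde y=\tilde\gamma(r)$ this says that $\cP(y)\subset\tilde J^-(\tilde y)$ and $\cF(y)\subset\tilde J^+(\tilde y)$. Since $\cP(y)$ and $\cF(y)$ are open, they are contained in $\tilde\cP(\tilde y)$ and $\tilde\cF(\tilde y)$. In particular $\tilde y\in\tilde\D$.

Apply the same argument to $\tilde y$, with the manifolds exchanged. It gives $y'\in\gamma\cap\D$ with
\[
\cP(y)\subset\tilde\cP(\tilde y)\subset\cP(y'),\qquad\cF(y)\subset\tilde\cF(\tilde y)\subset\cF(y').
\]
Both $y$ and $y'$ lie on $\gamma$. If $y\le y'$, then $\cF(y')\subset\cF(y)$, so these sets are equal. If $y'\le y$, then likewise $\cP(y')=\cP(y)$. In either case $y'=y$ by Lemma \ref{inj}, and all the inclusions are equalities.
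\end{proof}

Every $y\in\D$ lies on a ray. By Lemmas \ref{inj} and \ref{match}, there is thus exactly one $\tilde y\in\tilde\D$ satisfying \eqref{same}, and we define $\Psi(y)=\tilde y$. Exchanging the manifolds gives the inverse map. So $\Psi:\D\to\tilde\D$ is a bijection, and
\begin{equation}\label{rays}
\Psi(\gamma\cap\D)=\tilde\gamma\cap\tilde\D\quad\text{for every ray $\gamma$}.
\end{equation}
By symmetry, any regularity that we prove for $\Psi$ holds also for $\Psi^{-1}$.

\subsection{Continuity}

If $y_j\to y$, the set of points that belong to $I^\pm(y_j)$ for all large $j$ lies between $I^\pm(y)$ and $J^\pm(y)$, so its interior is $I^\pm(y)$. Thus the sequences $\cP(y_j)$ and $\cF(y_j)$ determine $\cP(y)$ and $\cF(y)$, by the same rule on both manifolds.

Now let $y_j\to y$ in $\D$. The points $\Psi(y_j)$ lie in the compact set $\tilde J^+(p^-)\cap\tilde J^-(q^+)$. By the previous paragraph, any accumulation point $\tilde y$ of them satisfies \eqref{same}. It therefore lies in $\tilde\D$ and equals $\Psi(y)$. Hence $\Psi$ is a homeomorphism.

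\subsection{Smoothness and conformality}

Let $\mathcal O$ be the set of pairs $(y,\xi)$, with $y\in\D$ and $\xi$ a future pointing null vector at $y$, such that $\exp_y(-\xi)$ is defined and belongs to $\Oin$. This set is open in the bundle of null vectors, and it has a non-empty fibre over every $y\in\D$. Each pair in $\mathcal O$ defines the ray $s\mapsto\exp_y((s-1)\xi)$ through $y$.

Fix $y_0\in\D$. As $n\ge2$, there are smooth sections $\xi_1,\xi_2$ of $\mathcal O$ near $y_0$ that are linearly independent at $y_0$. Let $\gamma_{1,y}$ and $\gamma_{2,y}$ be the corresponding rays. Their partners, extended to the past, are graphs
\[
t\mapsto(t,X_j(t,y))\in\R\times\tilde M_0,\qquad j=1,2,
\]
with $X_j$ smooth in $(t,y)$. Let $t(y)$ be the time coordinate of $\Psi(y)$. By \eqref{rays},
\begin{equation}\label{meet}
\Psi(y)=\big(t(y),X_1(t(y),y)\big)=\big(t(y),X_2(t(y),y)\big).
\end{equation}

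For $y=y_0$ the two partners are not tangent at $\Psi(y_0)$. Otherwise they would share an arc in $\tilde\D$ starting at that point. The homeomorphism $\Psi^{-1}$ would map this arc into $\gamma_{1,y_0}\cap\gamma_{2,y_0}$, a set in which $y_0$ is isolated. Hence, in a chart of $\tilde M_0$, some component of $X_1-X_2$ has non-zero $t$-derivative at $(t(y_0),y_0)$. By \eqref{meet} and the implicit function theorem, the continuous function $t(y)$ is smooth near $y_0$. So $\Psi$ is smooth, and it is a diffeomorphism.

By \eqref{rays}, the quadratic form $\Psi^*\tilde g$ vanishes on $\mathcal O$. In an orthonormal frame at $y$, the function $e\mapsto\Psi^*\tilde g\big((1,e),(1,e)\big)$ is real analytic on the connected sphere $S^{n-1}$ and vanishes on an open subset, so it vanishes identically. Separating its even and odd parts gives $\Psi^*\tilde g=cg$. The function $c$ is smooth. It is positive, because $\Psi^*\tilde g$ and $g$ have the same signature and $n\ge2$.

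\subsection{The map on the source and observation regions}

Let $y\in\Oin\cap\D$, and let $\gamma$ be a ray starting at $y$. By \eqref{rays}, $\Psi$ restricts to a homeomorphism between $\gamma\cap\D$ and $\tilde\gamma\cap\tilde\D$, which are relatively open subsets of closed half-lines. Such a map takes the end point to the end point, so $\Psi(y)=\Pin(y)$.

Let $y\in\Oout\cap\D$. Taking closures in $\Oout$ of the sets $\cF(y)=\tilde\cF(\Psi(y))$, we see that
\[
y\le q\ \text{ in $M$}\quad\Longleftrightarrow\quad\Psi(y)\le\Pout(q)\ \text{ in $\tilde M$},\qquad q\in\Oout.
\]
In particular $\Psi(y)\le\Pout(y)$. If these two points were different, a causal path between them would have a final arc in $\tilde\Omega_{\mathrm{out}}$, running from some $\Pout(q)$ to $\Pout(y)$. Pulling back this arc gives $q<y$, while the equivalence gives $y\le q$. This violates causality, so $\Psi(y)=\Pout(y)$. The proof of Theorem \ref{geometric} is complete.\qed

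\section{Proof of Theorem \ref{main}}\label{sec:final}

Theorems \ref{analytic} and \ref{geometric} give $\Psi$ and $c$ satisfying \eqref{concl}. It remains to determine $c$ in case (i).

\subsection{The conformal factor}

Identify $\tilde\D$ with $\D$ by $\Psi$. Then $\tilde g=cg$ on $\D$, and $c=1$ on $\D\cap(\Oin\cup\Oout)$. Fix $y\in\D$. By Lemma \ref{horizon} we can choose the points $x,p,q$ of Section \ref{sec:twoscale} in $\D$, and we take $B_x,B_p,B_q\subset\D$. On both manifolds the integrand of \eqref{defI} is then supported in $\D$.

Null geodesics are conformally invariant up to parametrization, and a causal path that leaves a diamond does not return to it. Therefore the curves $\gamma,\alpha,\beta$ coincide in $\D$ with their counterparts in $\tilde M$. The condition on $\langle d\phi,d\phi\rangle$ in Proposition \ref{beam}(b) is conformally invariant too. The condition on $\Div(a_0^2\nabla\phi)$ involves the metric only through $|\det g|^{1/2}g^{jk}$, and
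\[
|\det\tilde g|^{1/2}\tilde g^{jk}=c^{\frac{n-1}2}|\det g|^{1/2}g^{jk}.
\]
By Lemma \ref{source} and the uniqueness in Proposition \ref{beam}, each of the three beams on $\tilde M$ has phase $\phi$ and leading amplitude $c^{-(n-1)/4}a_0$, to infinite order along its geodesic in $\D$. Here $\phi$ and $a_0$ belong to the corresponding beam on $M$.

The computation in Lemma \ref{limit} thus applies on $\tilde M$, in the same coordinates $(s,z)$ and with the same $\Phi''(s_0)$. By \eqref{weight}, $\varrho(s_0)$ is multiplied by $c(y)^{\frac{n+1}2-\frac{n-1}2}=c(y)$. Each of the $m-1$ amplitudes in \eqref{L} is multiplied by $c(y)^{-(n-1)/4}$. Hence
\[
\tilde L=c(y)^{1-\frac{(n-1)(m-1)}4}\,L.
\]
By Lemmas \ref{lin} and \ref{limit}, $\tilde L=L\ne0$. So $c(y)=1$ whenever $(n-1)(m-1)\ne4$, and Theorem \ref{main} is proved.\qed

\subsection{The exceptional exponents}

The two excluded pairs are those for which $m=(n+3)/(n-1)$ is the conformally invariant power.

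\begin{proposition}\label{example}
Let $(n,m)=(2,5)$ or $(3,3)$. There are two manifolds that satisfy the hypotheses of Theorem \ref{main} in case {\rm(i)}, and also those of \cite[Theorem 1.1]{FLO}, such that $(\D,g)$ and $(\tilde\D,\tilde g)$ are not isometric.
\end{proposition}

\begin{proof}
Let $g$ be the Minkowski metric on $\R^{1+n}$, with coordinates $(t,x_1,\dots,x_n)$, and let $T=20$. Take
\begin{align*}
\muin&=[0,3]\times\{0\},&\Oin&=(-1,4)\times B(0,\tfrac12),\\
\muout&=[8,11]\times\{10e_1\},&\Oout&=(7,12)\times B(10e_1,\tfrac12).
\end{align*}
These are Fermi neighborhoods. They satisfy (1.5) and (1.11) of \cite{FLO}, because the relevant time differences equal $8$ and the spatial distances are at least $9$.

Choose a non-zero $\varphi\in C_c^\infty((5,6))$ with $\varphi\ge0$, and put
\[
\sigma=t-x_2,\qquad\rho=1+\varphi(\sigma),\qquad\tilde g=\rho^{\frac4{n-1}}g.
\]
Then $\tilde g$ has the same causal relations as $g$, so it is globally hyperbolic. Moreover $\Box_g\rho=0$, and $\rho=1$ near the closures of both tubes. For $u=\rho\tilde u$ we have
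\[
\Box_{\tilde g}\tilde u=-\rho^{-\frac{2(n+1)}{n-1}}\Div_g(\rho^2\nabla^g\tilde u)=\rho^{-m}\big(\Box_gu-\tilde u\,\Box_g\rho\big)=\rho^{-m}\Box_gu.
\]
Therefore $\Box_{\tilde g}\tilde u+\tilde u^m=\rho^{-m}(\Box_gu+u^m)$. Since $\rho=1$ on the tubes, $\tilde{\mathscr L}=\mathscr L$.

The Ricci tensor of $\tilde g$ is
\[
(n-1)\,\rho^{\frac2{n-1}}\,\partial_\sigma^2\big(\rho^{-\frac2{n-1}}\big)\,d\sigma^2,
\]
which is non-zero for some $\sigma\in(5,6)$. On the open segment from $p^-$ to $q^+$, which lies in $\D$, the function $\sigma$ takes every value in $(0,11)$. Thus $g$ is flat on $\D$ and $\tilde g$ is not.
\end{proof}

\end{document}
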